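\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\N}[1]{\lVert#1\rVert}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Generic blow-up for the CR Yamabe flow on Rossi spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the Rossi sphere $S^3_s$ with $0<|s|\le 1/5$, the CR Yamabe flow blows up for a residual set of initial contact forms, with no restriction on their energy. For every $s\neq0$ there is an open set of initial forms whose flow develops a single bubble, of height at least a constant times $\sqrt t$.

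Both results come from an exact formula for the CR Yamabe functional in coordinates given by linear symplectic maps. In the first range of $s$, the formula shows that every contact form of constant Webster curvature is unstable.
\end{abstract}
\maketitle

\section{Introduction}

The Yamabe flow deforms a Riemannian metric within its conformal class towards one of constant scalar curvature. By work of Schwetlick and Struwe \cite{SS} and of Brendle \cite{B1,B2}, it converges for every initial metric on a closed manifold, provided the Positive Mass Theorem is available. That theorem is what prevents the volume from concentrating.

\vspace{3mm}

The CR counterpart of the Yamabe problem asks for a contact form of constant Webster curvature. It was solved by Jerison and Lee \cite{JL1,JL2,JL3} and by Gamara and Yacoub \cite{G,GY}. In dimension three, Cheng, Malchiodi and Yang \cite{CMY1} introduced a pseudohermitian mass and proved its positivity under a condition on the Paneitz operator. In \cite{CMY2} they showed that, for small $s\ne0$, the non-embeddable Rossi spheres $S^3_s$ have negative mass and their CR Yamabe functional has no minimizer.

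\vspace{3mm}

The CR Yamabe flow
$$\frac{\de\theta(t)}{\de t}=-(R_{\theta(t)}-r_{\theta(t)})\,\theta(t),$$
where $r_{\theta(t)}$ is the average of the Webster curvature $R_{\theta(t)}$, exists for all time \cite{Ho}. Ho, Sheng and Wang \cite{HSW} proved its convergence in cases where a positive mass theorem holds. Afeltra, Ho and Pinamonti \cite{AHP} then showed that convergence can fail: for each sufficiently small $s\neq0$ there is an initial form on $S^3_s$, close to a highly concentrated bubble, whose flow does not converge. For a related phenomenon in the prescribed scalar curvature problem see \cite{M}.

This leaves open whether such behaviour is exceptional, and whether it occurs for large $s$. Write contact forms as $u^2\theta$, where $\theta$ is the standard one. Let $\cP$ be the set of smooth positive functions $u$, with the $C^\infty$ topology; it is a Baire space. We say that a flow \emph{converges} if $u(t)$ converges uniformly, and that it \emph{blows up} if $\max u(t)\to\infty$. Our main result is that blow-up is the rule.

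\begin{theorem}\label{Generic}
Let $0<|s|\le1/5$. The initial data for which the CR Yamabe flow on $S^3_s$ blows up form a residual subset of $\cP$. In particular, the flow converges only for a meagre set of initial data.
\end{theorem}

Our second result removes the smallness of $s$ from the theorem of \cite{AHP}. Here $Q$ is the CR Yamabe functional and $\cY$ is the CR Yamabe constant of the standard sphere, both normalized as in Section \ref{Prelim}.

\begin{theorem}\label{AllS}
Let $s\neq0$. There is a nonempty open set $\cU_s\subset\cP$ such that every flow on $S^3_s$ starting in $\cU_s$ stays in $\cU_s$, is asymptotic to a single bubble, and satisfies
$$0<Q(u(t))-\cY\le\frac Ct,\qquad \max u(t)\ge\frac{\sqrt t}{C}\qquad(t\ge1),$$
with $C$ independent of $t$.
\end{theorem}

The lower bound for the height of the bubble in \cite{AHP} is $t^{1/4}$. The two theorems combine as follows.

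\begin{corollary}\label{OpenDense}
Let $0<|s|\le 1/5$. The set $\{Q<\sqrt2\,\cY\}\subset\cP$ is a neighborhood of the standard contact form, and the data whose flow enters $\cU_s$ are open and dense in it.
\end{corollary}

We expect Theorem \ref{Generic} to hold for all $s\neq0$, but we have not been able to prove this. The number $1/5$ comes from the estimate in Proposition \ref{Unstable} and is not claimed to be optimal.

We now outline the proofs. On the standard sphere, Frank and Lieb \cite{FL} identified the minimizers by balancing the volume with a CR automorphism, following Hersch \cite{He}, and inserting its components into the second variation. We adopt their strategy. The automorphisms are not adapted to $S^3_s$, so we compose them with linear symplectic maps, chosen so that the resulting quadratic form can be computed exactly (Proposition \ref{Identity}). For $0<|s|\le1/5$ this form is positive, and so every nonconstant solution of the CR Yamabe equation is linearly unstable. The constant solution is degenerate and is unstable at fourth order. An invariant cone argument of the usual kind, together with backward uniqueness, then gives Theorem \ref{Generic}. For arbitrary $s$ the same form is coercive on concentrated functions. This replaces the expansion of the mass and gives Theorem \ref{AllS}.

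\section{Preliminaries in CR geometry}\label{Prelim}

We use coordinates $y=x_1-ix_2$, $z=x_0+ix_3$ on $\mathbf C^2$, and write $n=|y|^2$, $m=|z|^2$, so that $m+n=1$ on $S^3$. Integrals and $L^j$ norms refer to the invariant probability measure $\sigma$ unless another measure is shown. The standard CR structure is spanned by
$$Z_0=\bar z\,\de_y-\bar y\,\de_z=\tfrac12(X+iY),\qquad X=X_++X_-,\quad Y=Y_++Y_-,$$
where
\begin{align*}
X_+&=x_0\de_1-x_2\de_3,& X_-&=x_3\de_2-x_1\de_0,\\
Y_+&=x_0\de_2+x_1\de_3,& Y_-&=-x_2\de_0-x_3\de_1 .
\end{align*}
The Rossi sphere $S^3_s$ is spanned by $Z_0+\frac{s}{\sqrt{1+s^2}}\bar Z_0$. It is $SU(2)$-invariant and isomorphic to $S^3_{-s}$, so we take $s>0$. By \cite[Section 2.2]{CMY2}, $\theta$ has Webster curvature $R_s=2(1+2s^2)$, and the conformal sublaplacian is $R_sL$, where
$$L=1-(1+\kappa)X^2-(1-\kappa)Y^2,\qquad \kappa=\frac{2s\sqrt{1+s^2}}{1+2s^2}\in(0,1).$$
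If $s\le1/5$, then $\kappa<2/5$. Set
$$\Gamma(u)=\tfrac{1+\kappa}2|Xu|^2+\tfrac{1-\kappa}2|Yu|^2,\qquad E(u)=\int u^2+2\Gamma(u)=\int uLu,$$
and $Q(u)=E(u)/\N u_4^2$. In this normalization $Q(1)=1$, and the constant of the standard sphere is $\cY=2/R_s=\sqrt{1-\kappa^2}$. For real $u,\psi$ we have
\begin{equation}\label{Product}
E(u\psi)=\int\psi^2uLu+2\int u^2\Gamma(\psi).
\end{equation}

The form $E$ defines the Folland--Stein space $S^{1,2}$, which embeds in $L^4$, and compactly in $L^2$. The inverse of $L$ is compact from $L^j$ to $C^0$ for $j>2$. Nonzero nonnegative weak solutions of $Lu=u^3$ are smooth and positive; see \cite{FS,JL1}. We also use three known facts.

First, on spherical harmonics of degree $j$ one has $-X^2-Y^2\ge 2j$ \cite{F}, and $X^2=Y^2=-1$ when $j=1$. In particular
\begin{equation}\label{Gap}
4\int|Z_0\eta|^2\ge4\int\eta^2\qquad\text{if }\eta\perp1,x_0,x_1,x_2,x_3 .
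\end{equation}

Second, by \cite{JL2},
\begin{equation}\label{JL}
\N\eta_4^2\le\int\eta^2+4|Z_0\eta|^2 .
\end{equation}
The nonnegative extremals are the multiples of $|1-\langle x,\zeta\rangle|^{-1}$, $|\zeta|<1$. Among them only the constants satisfy $\int x\,\eta^4=0$.

Third, by \cite{JL1}, for each $\e>0$ there is $C_\e$ such that
\begin{equation}\label{AlmostSharp}
\cY\N u_4^2\le(1+\e)E(u)+C_\e\N u_2^2 ,
\end{equation}
and $\inf Q$ is attained in $\cP$ if it is smaller than $\cY$.

\vspace{3mm}

After multiplying time by a constant, the CR Yamabe flow reads
\begin{equation}\label{Flow}
\de_t(u^3)=-(K-\rho)u^3,\qquad K=\frac{Lu}{u^3},\quad \rho=\frac{E(u)}{\N u_4^4}.
\end{equation}
It has a smooth positive solution on $[0,\infty)$ for every $u_0\in\cP$ \cite{Ho}. The norm $\N u_4$ is constant, and
\begin{equation}\label{Dissipation}
\frac{d}{dt}Q(u)=-\frac{2\,G(u)^2}{3\N u_4^2},\qquad G(u)^2=\int(K-\rho)^2u^4 .
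\end{equation}
Thus $\rho$ decreases to a positive limit $\rho_\infty$.

For Corollary \ref{OpenDense} only, we need the concentration-compactness theorem of \cite{HSW}, which does not involve the sign of the mass. It says that if $\N u_4=1$, then along a subsequence of any sequence of times tending to infinity, $u(t)$ is the sum of a solution $u_\infty\ge0$ of $Lu_\infty=\rho_\infty u_\infty^3$, of $N\ge0$ concentrating bubbles, and of a term tending to zero in $S^{1,2}$. Moreover
\begin{equation}\label{Struwe}
1=\int u_\infty^4+N\cY^2/\rho_\infty^2 .
\end{equation}

\section{A formula for the CR Yamabe functional}

Fix $r\in[0,1]$ and put $\delta=1-r^2$. The function $p\mapsto2p/(1+p^2(1-r^4))$ increases from $0$ to $1$ on $[0,1/(1+r^2)]$. Let $p=p(r)$ be the point where it equals $\kappa$, and set
$$q=pr^2,\qquad B_\pm=p\mp q,\qquad A=1+B_+B_- .$$
Then $p$ is continuous in $r$, $p\ge\kappa/2$, $B_-\le\kappa$, and
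$$(1+B_+)(1+B_-)=A(1+\kappa),\qquad (1-B_+)(1-B_-)=A(1-\kappa).$$
In the coordinates $(x_0,x_1,x_2,x_3)$ let
$$M=\operatorname{diag}(1,a_1,a_2,a_1a_2),\qquad a_1^2=\frac{1+B_+}{1+B_-},\quad a_2^2=\frac{1-B_+}{1-B_-},$$
with $a_1,a_2>0$, and let $\Phi(x)=Mx/|Mx|$. For $r=0$ this is the identity. The vector field
$$Z=\tfrac12\sqrt A\,\big(\sqrt{1+\kappa}\,X+i\sqrt{1-\kappa}\,Y\big)$$
preserves $\sigma$ and satisfies $A\Gamma(f)=|Zf|^2+|\bar Zf|^2$.

\begin{lemma}\label{Coordinates}
Let $\alpha=1+qy^2$, $\beta=p(1-r^2\bar z^2)$ and $D=|\alpha|^2-|\beta|^2$. Then
$$\Phi_*Z=\alpha Z_0+\beta\bar Z_0,\qquad\Phi_*\sigma=A^2\cY^2D^{-2}\sigma,\qquad(\Phi_*Z)\log D=2qy\bar z .$$
\end{lemma}

\begin{proof}
In the linear coordinates $\xi=Mx$, the fields $X$ and $Y$ become $a_1X_++a_1^{-1}X_-$ and $a_2Y_++a_2^{-1}Y_-$. Hence
$$2Z=(1+B_+)X_++(1+B_-)X_-+i(1-B_+)Y_++i(1-B_-)Y_- .$$
If $(y,z)$ now denote the complex coordinates of $\xi$, this gives
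$$Zy=\bar z,\quad Zz=-\bar y-qy,\quad Z\bar y=pz-q\bar z,\quad Z\bar z=-py,\quad Z|\xi|^2=-2qy\bar z .$$
Applying $Z$ to the components of $\xi/|\xi|$ gives the first formula. On the unit sphere,
\begin{align*}
D={}&(1-B_+^2)x_0^2+(1-B_+)(1+B_-)x_1^2\\
&+(1+B_+)(1-B_-)x_2^2+(1-B_-^2)x_3^2 ,
\end{align*}
so $D\circ\Phi=(1-B_+^2)|Mx|^{-2}$. This gives the third formula. The second follows because $\Phi$ has Jacobian $\det M/|Mx|^4$.
\end{proof}

From now on $Z$ denotes $\alpha Z_0+\beta\bar Z_0$. For real $\eta$,
\begin{equation}\label{Elliptic}
(1-p-q)|Z_0\eta|\le|Z\eta|\le2|Z_0\eta|,\qquad 1-p-q\ge1-\kappa .
\end{equation}
For $r<1$ put $h=1-rz$, $H=|h|^2$ and
$$\gamma(y,z)=\Big(\frac{\sqrt\delta\,y}h,\frac{z-r}h\Big),\qquad\Psi_r=\gamma\circ\Phi,\qquad v=\frac{\sqrt\delta\,D}{|h|}.$$
The map $\gamma$ is a CR automorphism of the standard sphere. It satisfies $|Z_0\gamma|^2=\delta/H$, and it sends the measure $\nu=\delta^2H^{-2}\sigma$ to $\sigma$. Finally, set
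$$S=|\alpha|^2+|\beta|^2,\qquad k=r^2m-\Re z^2,\qquad e=6k+12rn(x_0-rm).$$

\begin{proposition}\label{Identity}
Let $\eta$ be real and $u=(v\eta)\circ\Phi$. Then
$$\N u_4^4=A^2\cY^2\!\int D^2\eta^4d\nu,\qquad\N u_2^2=A^2\cY^2\delta\!\int\frac{\eta^2}H,$$
$$\int u^2\Gamma(\Psi_r)=A\cY^2\!\int S\eta^2d\nu,\qquad E(u)=A\cY^2\Big(\cH(\eta)+\int S\eta^2d\nu\Big),$$
where
\begin{align}
\cH(\eta)&=\delta\int\frac1H\Big(4|\bar Z\eta-pr\bar yh\eta|^2+p^2(2r^2k-4r\delta x_0)\eta^2\Big)\label{H1}\\
&=\delta\int\frac1H\Big(4|Z\eta|^2+p^2r^2e\,\eta^2\Big).\label{H2}
\end{align}
\end{proposition}

\begin{proof}
The first three formulas follow from Lemma \ref{Coordinates} and the identity $|Z\gamma|^2+|\bar Z\gamma|^2=\delta S/H$. For the fourth, identify $u$ with $v\eta$. Since $Z$ preserves $\Phi_*\sigma$, every smooth complex function $\omega$ satisfies
$$AE(u)=\int\Big(4|\bar Zu+\tfrac12\omega u|^2+(A+2\Re Z\omega-|\omega|^2)u^2\Big)d\Phi_*\sigma .$$
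We have $\beta=p\bar h(1+r\bar z)$ and
$$Zy=\alpha\bar z,\qquad Zz=-\alpha\bar y,\qquad Z\bar y=\beta z,\qquad Z\bar z=-\beta y .$$
Choose
$$\omega=\bar Z\log\frac{\bar h}h=\frac{ry\bar\alpha}{\bar h}-pr\bar y(1+rz).$$
With $T=qy^2\bar\alpha(1+r\bar z)/\bar h$ we find
\begin{align*}
Z\omega&=\frac{r\bar z|\alpha|^2}{\bar h}-T+2pqrnz(1+r\bar z)-pr\beta z(1+rz)+q\alpha\bar y^2,\\
|\omega|^2&=\frac{r^2n|\alpha|^2}H-2\Re T+p^2r^2n|1+rz|^2 .
\end{align*}
Now use $2\Re(r\bar zh)-r^2n=\delta-H$ and $2\Re(q\alpha\bar y^2)=|\alpha|^2-1+q^2n^2$. We get
$$A+2\Re Z\omega-|\omega|^2=\frac\delta H|\alpha|^2+p^2\Xi,$$
where
\begin{align*}
\Xi&=1-r^4+r^4n^2+4r^3n(x_0+rm)-r^2n|1+rz|^2\\
&\qquad-2r\Re(z+rz^2-r^2m\bar z-r^3m^2)\\
&=\delta(1-2rx_0)+r^2(1+r^2)m-2r^2\Re z^2\\
&=\delta|1+rz|^2+2r^2k-4r\delta x_0 .
\end{align*}
Since $p^2|1+rz|^2=|\beta|^2/H$ and
$$\bar Z\log v+\tfrac12\omega=2q\bar yz-pr\bar y(1+rz)=-pr\bar yh,$$
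the formula for $E(u)$ holds with \eqref{H1}.

To obtain \eqref{H2}, expand the square. By Lemma \ref{Coordinates}, $\int Zf=-4q\int y\bar zf$. So the mixed term is
\begin{align*}
-4pr\Re\int\frac{\bar y}{\bar h}Z(\eta^2)&=4pr\Re\int\eta^2\Big(Z\frac{\bar y}{\bar h}+\frac{4qn\bar z}{\bar h}\Big)\\
&=4p^2r\int\frac{\eta^2}H\Re\big(h(z-r^2\bar z-rn+4r^2n\bar z)\big).
\end{align*}
The last real part equals $\delta x_0+rk-rn(1-rx_0)+4r^2n(x_0-rm)$. Adding the remaining terms $4p^2r^2nH$ and $p^2(2r^2k-4r\delta x_0)$ gives $p^2r^2e$.
\end{proof}

We call $u$ \emph{balanced at level $r$} if $\int\Psi_r\,u^4=0$, that is, if $\int\gamma\,D^2\eta^4d\nu=0$.

\begin{lemma}\label{Hersch}
For every $u\in\cP$ there are $g\in SU(2)$ and $r\in[0,1)$ such that $u\circ g$ is balanced at level $r$.
\end{lemma}

\begin{proof}
Let $F(g,r)=\int(\Psi_r\circ g^{-1})u^4$, and suppose that $F$ never vanishes. Since $F(g,0)=g^{-1}\int xu^4$, the map $F/|F|$ is a homeomorphism $SU(2)\to S^3$ at $r=0$. As $r\to1$, $\Psi_r\to(0,-1)$ locally uniformly away from $(0,1)$, so $F/|F|$ tends uniformly to a constant. This contradicts the homotopy invariance of the degree.
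\end{proof}

\section{Proof of Theorem \ref{Generic}}

In this section $0<\kappa\le2/5$. For a positive solution of $Lu=u^3$, let $\frac13=\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $L\phi=3\lambda u^2\phi$. The first eigenfunction is $u$. For $u=1$ we have $\lambda_2=1$.

\begin{proposition}\label{Unstable}
Every nonconstant positive solution of $Lu=u^3$ has $\lambda_2<1$. In particular it is not a local minimizer of $Q$.
\end{proposition}

\begin{proof}
By Lemma \ref{Hersch} we may assume that $u=(v\eta)\circ\Phi$ is balanced at some level $r$. It suffices to prove $\cH(\eta)>0$. Indeed, Proposition \ref{Identity} then gives $\int u^2\Gamma(\Psi_r)<E(u)=\int u^4$. Since $|\Psi_r|=1$, one of the four real components $\psi$ of $\Psi_r$ satisfies
$$\int u^4\psi=0,\qquad\int u^2\Gamma(\psi)<\int u^4\psi^2 .$$
By \eqref{Product}, $E(u\psi)<3\int u^4\psi^2$, and so $\lambda_2<1$.

If $r=0$, then $\eta$ is nonconstant and $\cH(\eta)=4\int|Z\eta|^2>0$. Let $r>0$. At $p=1/(4+r^2)$ the function that defines $p(r)$ equals $(8+2r^2)/(17+8r^2)\ge2/5$. Hence $p(4+r^2)\le1$, that is,
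$$\tau:=\frac{p^2r^2}{(1-p-q)^2}\le\frac{r^2}9 .$$
By \eqref{Elliptic} and \eqref{H2}, it is enough to show that $\int H^{-1}(4|Z_0\eta|^2+\tau e\eta^2)>0$.

For a function $W(z,\bar z)$ put
$$d(W)=H\Re Z_0\Big(\frac{yW}H\Big)=\Re\Big(\bar zW-n\,\de_zW-\frac{rnW}h\Big).$$
Expanding $\int H^{-1}|2\bar Z_0\eta+\tau yW\eta|^2\ge0$ and integrating by parts gives
\begin{equation}\label{Square}
\int\frac{4|Z_0\eta|^2+\tau e\eta^2}H\ge\tau\int\frac{\eta^2}H\big(e+2d(W)-\tau n|W|^2\big).
\end{equation}
Direct differentiation yields
\begin{align*}
d(\bar z-r^2mz)&=-k+2r^2mn-rnx_0,\\
d(nh)&=2n(x_0-rm),\\
d(nz)&=2mn-n^2\Re h^{-1}.
\end{align*}
We take $W=3(\bar z-r^2mz)-\frac32rnh-\frac12r^2nz$. Since $\Re h^{-1}>\frac12$,
$$e+2d(W)=r^2n\big(4m+n\Re h^{-1}\big)>r^2n\big(4m+\tfrac12n\big)\qquad\text{where }n>0 .$$
On the other hand,
$$\Re W=\big(3+r^2(1-4m)\big)x_0-\tfrac32rn,\qquad\Im W=-\big(3+r^2(4m-1)\big)x_3 .$$
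Therefore
$$|W|^2\le32x_0^2+\tfrac92n^2+36x_3^2\le9\big(4m+\tfrac12n\big).$$
As $\tau\le r^2/9$, the right side of \eqref{Square} is positive.
\end{proof}

Next we remove the nonlocal term from the flow. Given a solution $u$ of \eqref{Flow}, define $c(t)>0$ by
$$c(t)^{-2}=\frac23\int_t^\infty\exp\Big(-\frac23\int_t^{t'}\rho\Big)dt' .$$
Then $3\dot c/c+\rho=c^2$ and $c^2\to\rho_\infty$. In the new time $\int_0^tc^2$, again called $t$, the function $U=cu$ solves
\begin{equation}\label{Local}
\de_t(U^3)=-LU+U^3 .
\end{equation}
We call $U$ the \emph{rescaled flow} of $u_0$. It converges, or blows up, exactly when $u$ does. It is bounded in $S^{1,2}$, and $\N U_4$ is bounded away from zero.

\begin{lemma}\label{Continuity}
Fix $u_0\in\cP$ and $T>0$. If $u_0'\in\cP$ is uniformly close to $u_0$, the rescaled flows satisfy
$$\sup_{[0,T]}\N{U'(t)-U(t)}_\infty\le C\N{u_0'-u_0}_\infty .$$
\end{lemma}

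\begin{proof}
Let $U,U'$ be any positive solutions of \eqref{Local}, and let $f=U'/U$. At a spatial maximum of $f$ we have $LU'\ge fLU$, so
$$\tfrac32\de_t(f^2)\le\frac{LU}{U^3}(f^2-1).$$
The reverse inequality holds at a minimum. Thus \eqref{Local} preserves order, and $\N{f(t)^2-1}_\infty\le C\N{f(0)^2-1}_\infty$ on $[0,T]$, with $C$ depending only on $U$ and $T$.

For $\lambda>1$, the solution with initial value $\lambda U(0)$ is
\begin{equation}\label{Scaling}
b(t)\,U\Big(\int_0^tb^{-2}\Big),\qquad b(t)^2=1+(\lambda^2-1)e^{2t/3},
\end{equation}
which is unbounded in $L^4$. So for two rescaled flows we must have $\min f(0)\le1$, and by symmetry $\max f(0)\ge1$. Since $f(0)$ is a constant multiple of $u_0'/u_0$, the lemma follows.
\end{proof}

Let $\N w_{-1}^2=\int wL^{-1}w$ be the norm of the dual space $S^{-1,2}$. The functional $I(U)=\frac12E(U)-\frac14\int U^4$ satisfies, along a rescaled flow,
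\begin{equation}\label{Gradient}
-\frac d{dt}I(U)=\frac34\N{\de_tU^2}_2^2,\qquad\N{I'(U)}_{-1}=\N{\de_tU^3}_{-1}\le C\N{\de_tU^2}_2 .
\end{equation}
The following alternative is proved by the methods of \cite{Si,SS}.

\begin{lemma}\label{Dichotomy}
A rescaled flow either blows up, or converges uniformly and in $S^{1,2}$ to a positive solution of $Lu_*=u_*^3$.
\end{lemma}

\begin{proof}
Suppose that $U(t_i)$ is uniformly bounded for some $t_i\to\infty$. Then a subsequence converges in $L^4$ to some $u_*\ne0$. By \eqref{Gradient} we can move each $t_i$ by at most one, without changing the limit, so that $I'(U(t_i))\to0$. Hence $u_*$ is a positive solution, $U(t_i)\to u_*$ in $S^{1,2}$, and $I(U(t))\downarrow I(u_*)$.

The functional $I$ is analytic on $S^{1,2}$ and $I''(u_*)$ is Fredholm. So the \L ojasiewicz--Simon inequality \cite{Si,Ch} gives $\vartheta>0$ with
$$|I(U)-I(u_*)|^{1-\vartheta}\le C\N{I'(U)}_{-1}\qquad\text{near }u_* .$$
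For large $t$, closeness of $U(t)$ to $u_*$ in $L^4$ implies closeness in $S^{1,2}$, because $E(U)=2I(U)+\frac12\int U^4$. While $U$ stays close, \eqref{Gradient} gives
$$\N{\de_tU^2}_2\le-C\frac d{dt}\big(I(U)-I(u_*)\big)^{\vartheta}.$$
Integrating from $t_i$, we see that $U$ never leaves the neighborhood and converges to $u_*$ in $S^{1,2}$.

For uniform convergence we return to \eqref{Flow}, with $\N u_4=1$. Put $f=K-\rho$ and $F_j=\int|f|^ju^4$. We have $\de_tK=Kf-\frac13u^{-3}L(fu)$ and $\dot\rho=-\frac23F_2$. It follows that
\begin{align*}
\dot F_2&=-\tfrac43\int u^2\Gamma(f)+\tfrac43\rho F_2,\\
\dot F_3&\le-\tfrac{16}9\int u^2\Gamma(|f|^{3/2})+C(F_4+F_3+F_2^2).
\end{align*}
Since $F_2$ is integrable in time, the first formula gives $F_2\to0$. By \eqref{Product} and the Sobolev inequality for $u|f|^{3/2}$, the second gives
$$\dot F_3\le-c_0F_6^{1/2}+C(F_4+F_3+F_2^2),\qquad c_0>0 .$$
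Now $F_4\le F_2^{1/2}F_6^{1/2}$, $F_3\le F_2^{3/4}F_6^{1/4}$ and $F_3\le F_6^{1/2}$. Hence $\dot F_3\le-\frac12c_0F_3+o(1)$, and $F_3$ is bounded.

In the equation $Lu=(Ku^2)u$, the potential converges in $L^2$. For large $t$ it is therefore the sum of a bounded function and a function small in $L^2$. Testing with powers of $u$ bounds $u$ in every $L^j$, $j<\infty$. Finally,
$$\N{Lu}_{5/2}\le\N{Ku^{4/3}}_3\N{u^{5/3}}_{15}\le C,$$
so $u(t)$ is precompact in $C^0$.
\end{proof}

The constant solution is not covered by Proposition \ref{Unstable}. As in \cite{CCR}, the first nonzero term of the reduced functional governs the speed of convergence to it.

\begin{lemma}\label{Constant}
There is $\e_*>0$, depending only on $\kappa$, such that every rescaled flow converging to $1$ satisfies $\N{U^3-1}_{-1}=O(e^{-\e_*t})$.
\end{lemma}

\begin{proof}
Let $J=L-3$. On harmonics of degree at least two, $L\ge1+4(1-\kappa)>3$. So $\ker J$ consists of the linear functions $\ell$. We have
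$$I(1+\phi)-I(1)=\tfrac12\int\phi J\phi-\int\phi^3-\tfrac14\int\phi^4 .$$
The implicit function theorem gives $\varphi(\ell)=3J^{-1}\ell^2+O(|\ell|^3)$, orthogonal to $\ker J$, such that $I'(1+\ell+\varphi(\ell))\in\ker J$. Then
$$I(1+\ell+\varphi(\ell))-I(1)=-\tfrac92\int\ell^2J^{-1}\ell^2-\tfrac14\int\ell^4+O(|\ell|^5).$$
By $SU(2)$-invariance it suffices to evaluate the quartic term at $\ell=x_0$. Write $4x_0^2=1+R_1+R_2+R_3$ with $R_i=2(x_0^2+x_i^2)-1$. The functions $1,R_1,R_2,R_3$ are orthogonal eigenfunctions of $J$, with eigenvalues $-2$, $2-4\kappa$, $2+4\kappa$, $6$. Also $\int R_i^2=\frac13$ and $\int x_0^4=\frac18$. The quartic term is thus
$$\frac9{64}-\frac3{32}\Big(\frac1{1-4\kappa^2}+\frac16\Big)-\frac1{32}=-\frac{3\kappa^2}{8(1-4\kappa^2)}<0 .$$

Now write $U$ near $1$ as $1+\ell+\varphi(\ell)+\chi$ with $\chi\perp\ker J$. Since $J$ is invertible on $(\ker J)^\perp$, we have $\N\chi_{S^{1,2}}\le C\N{I'(U)}_{-1}$. Therefore
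$$I(U)-I(1)\le C\N\chi_{S^{1,2}}^2\le C\N{I'(U)}_{-1}^2 .$$
By \eqref{Gradient}, the nonnegative quantity $I(U(t))-I(1)$ decays exponentially, at a rate depending only on $\kappa$. Its square root controls $\int_t^{t+1}\N{\de_tU^3}_{-1}$, and summing gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Generic}]
By Lemma \ref{Dichotomy} it suffices to show that the data of convergent flows form a meagre set.

\emph{Step 1: a countable cover.} Fix a positive solution $u_*$. Put $\varsigma=\e_*$ if $u_*=1$, and $\varsigma=0$ otherwise. By Proposition \ref{Unstable}, $\lambda_2<1+\varsigma$ in both cases.

The operator $w\mapsto L(w/3u_*^2)$ is self-adjoint in $S^{-1,2}$. Its quadratic form is $\int w^2/3u_*^2$, its eigenvalues are the $\lambda_i$, and its first eigenvector is $u_*^3$. Split $w=w_-+w_+$ orthogonally, where $w_-$ collects the eigenvalues at most $\lambda_2$. Choose $\mu\in(\lambda_2,1+\varsigma)$ smaller than all the other eigenvalues.

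There is $\e=\e(u_*)>0$ with the following property. If $U,U'$ are uniformly within $\e$ of $u_*$ and $a=U^2+UU'+U'^2$, then $\N{U^3-u_*^3}_{-1}\le\frac18\N{u_*^3}_{-1}$ and
\begin{equation}\label{Spectral}
\int\frac{w_-^2}a\le\mu\N{w_-}_{-1}^2,\qquad\int\frac{w_+^2}a\ge\mu\N{w_+}_{-1}^2 .
\end{equation}
For $j\in\mathbf N$ let $\cC_j(u_*)$ be the set of $u_0\in\cP$ whose rescaled flow satisfies
$$\N{U(t)-u_*}_\infty\le\e,\qquad\N{U(t)^3-u_*^3}_{-1}\le je^{-\varsigma t}\qquad\text{for all }t\ge j .$$
It is closed by Lemma \ref{Continuity}. Since $C^0$ is separable, countably many open balls of radius $\e(u_*)$, centered at nonconstant solutions $u_*$, cover all nonconstant solutions. Together with Lemma \ref{Constant}, this shows that countably many sets $\cC_j(u_*)$ contain all data of convergent flows. We prove that each has empty interior.

\emph{Step 2: a cone condition.} Let $U,U'$ come from data in $\cC_j(u_*)$. Then $w=U'^3-U^3$ solves
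\begin{equation}\label{Difference}
\de_tw=-L(w/a)+w .
\end{equation}
Put $\mathcal N=\N{w_-}_{-1}^2-\N{w_+}_{-1}^2$. For $t\ge j$, \eqref{Spectral} gives
$$\tfrac12\dot{\mathcal N}=\mathcal N-\int\frac{w_-^2-w_+^2}a\ge(1-\mu)\mathcal N .$$
Since $1-\mu>-\varsigma$ and $\N w_{-1}\le2je^{-\varsigma t}$, we conclude that
\begin{equation}\label{Cone}
\N{w_-(t)}_{-1}\le\N{w_+(t)}_{-1}\qquad\text{for all }t\ge j .
\end{equation}

\emph{Step 3: a perturbation that violates \eqref{Cone}.} Suppose that $u_0$ is an interior point of $\cC_j(u_*)$, with rescaled flow $U$. By \eqref{Gradient} there is $T\ge j$ with $\N{\de_tU^3(T)}_{-1}\le\frac18\N{u_*^3}_{-1}$.

Let $\mathcal T$ be the solution operator, from time $0$ to time $T$, of \eqref{Difference} with $a=3U^2$. This is a linear parabolic equation in $S^{-1,2}$. Its forms $\int w^2/a$ are symmetric, coercive on $L^2$ and smooth in $t$. The adjoint of $\mathcal T$ is the solution operator of the same equation with $a(T-t)$ in place of $a(t)$. Such equations have the backward uniqueness property \cite{LM}, so the adjoint is injective and $\mathcal T$ has dense range.

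Let $e_1=u_*^3/\N{u_*^3}_{-1}$, and let $e_2$ be a unit eigenvector for $\lambda_2$. Choose a smooth $\phi$ with $\N{\mathcal T\phi-e_2}_{-1}\le\frac14$. Differentiating \eqref{Scaling} at $\lambda=1$ gives
$$\mathcal T(U(0)^3)=e^{2T/3}\Big(U(T)^3-(1-e^{-2T/3})\,\de_tU^3(T)\Big).$$
This is a positive multiple of a vector $e_1'$ with $\N{e_1'-e_1}_{-1}\le\frac14$.

For small $\lambda$, the datum $(u_0^3+\lambda\phi)^{1/3}$ lies in $\cC_j(u_*)$. Let $U_\lambda$ be its rescaled flow and $w_\lambda=(U_\lambda^3-U^3)/\lambda$. By Lemma \ref{Continuity}, along a sequence $\lambda\to0$, $w_\lambda(0)$ converges to a positive multiple of $\phi$ plus a multiple of $U(0)^3$. The coefficients $a$ in \eqref{Difference} converge uniformly to $3U^2$ on $[0,T]$. The energy estimate for \eqref{Difference} then shows that $w_\lambda(T)$ converges in $S^{-1,2}$ to a positive multiple of $w=\mathcal T\phi+be_1'$, for some $b\in\mathbf R$. But
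$$\N{w_+}_{-1}\le\frac{1+|b|}4<\sqrt{1+b^2}-\frac{1+|b|}4\le\N{w_-}_{-1},$$
which contradicts \eqref{Cone}.
\end{proof}

\section{Proof of Theorem \ref{AllS}}

Now $\kappa\in(0,1)$ is arbitrary, and constants may depend on it. Put
$$\cD(\eta)=4\delta\int\frac{|Z\eta|^2}H,\qquad\cD_0(\eta)=4\delta\int\frac{|Z_0\eta|^2}H=4\int|Z_0(\eta\circ\gamma^{-1})|^2 .$$
These forms are uniformly comparable by \eqref{Elliptic}. We use the same letters for the associated bilinear forms, and likewise for $\cH$.

Whenever we speak of convergence of $\eta$, or of its $S^{1,2}$ norm, we identify $\eta$ with $\eta\circ\gamma^{-1}$. Under this identification $\nu$ becomes $\sigma$ and $h$ becomes $\delta/(1+rz)$. So $|h|\le C\delta$ on each compact subset of $\Sigma=S^3\setminus\{(0,-1)\}$.

For $r\ge\frac12$ we have
\begin{equation}\label{Pointwise}
\delta+n+|x_3|+|\alpha-1|+|\beta|+|e|\le C|h|,\qquad D=1+2q\Re y^2+O(H).
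\end{equation}
Moreover $\int H^{-1}=r^{-2}\log(1/\delta)$, and $\delta\int\eta^2/H\le\N\eta_{L^4(\nu)}^2$ by the Cauchy--Schwarz inequality. With $\bar\eta=\int\eta\,d\nu$, the Poincar\'e--Sobolev inequality therefore gives
\begin{equation}\label{L2}
\delta\int\frac{(\eta-\bar\eta)^2}H\le C\cD(\eta),\qquad\delta\int\frac{\eta^2}H\le C\Big(\bar\eta^2\delta\log\frac1\delta+\cD(\eta)\Big).
\end{equation}

In the next three lemmas we consider a sequence in $\cP$ with
\begin{equation}\label{Sequence}
\N u_2/\N u_4\to0,\qquad\limsup Q(u)\le\cY .
\end{equation}
We omit its index and pass to subsequences freely. After a rotation and a scaling, $u=(v\eta)\circ\Phi$ is balanced at some level $r$ and $\int D^2\eta^4d\nu=1$. By Proposition \ref{Identity},
\begin{equation}\label{Quotient}
Q(u)/\cY=\cH(\eta)+\int S\eta^2d\nu,\qquad\delta\int\eta^2/H\to0 .
\end{equation}

\begin{lemma}\label{Compactness}
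We have $r\to1$, and $\eta\to1$ in $S^{1,2}$.
\end{lemma}

\begin{proof}
Suppose first that $\int\eta^2d\nu\to0$, so that $\int u^2\Gamma(\Psi_r)\to0$. The probability measures $\gamma_*(D^2\eta^4\nu)$ converge weakly to a measure $\mu$ with barycenter zero, which is not a Dirac mass. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ such that $\chi_1^2$ is not $\mu$-a.e.\ constant. By \eqref{Product},
$$\sum_iE\big(u\,(\chi_i\circ\Psi_r)\big)=E(u)+o(1).$$
So \eqref{AlmostSharp} and \eqref{Sequence} give $\sum_i(\int\chi_i^4d\mu)^{1/2}\le1=\sum_i\int\chi_i^2d\mu$. This contradicts the strict Cauchy--Schwarz inequality.

Thus $\int\eta^2d\nu$ stays away from zero. Since $\int\eta^2d\nu\le4\int\eta^2/H$, \eqref{Quotient} forces $\delta\to0$.

By \eqref{H2}, $\cH(\eta)=\cD(\eta)+o(1)$. So $\eta$ is bounded in $S^{1,2}$ and has a weak limit $\eta_\infty\neq0$. Let $\zeta=\eta-\eta_\infty$ and $b=\int\eta_\infty^4d\nu>0$. The coefficients of $\cD$, and the functions $S$ and $D$, are bounded and converge on $\Sigma$ to those of $\cD_0$ and to $1$. Hence
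$$\cD_0(\eta_\infty)+\int\eta_\infty^2d\nu+\cD(\zeta)\le1+o(1).$$
By the Brezis--Lieb lemma \cite{BL}, $\int D^2\zeta^4d\nu\to1-b$. Also $\delta\int\zeta^2/H\to0$, as one sees by approximating $\eta_\infty$ in $L^4$ by bounded functions. Applying \eqref{AlmostSharp} to $(v\zeta)\circ\Phi$ gives $\cD(\zeta)\ge\sqrt{1-b}-o(1)$.

With \eqref{JL} we obtain $\sqrt b+\sqrt{1-b}\le1$, so $b=1$. Then $\cD(\zeta)\to0$, and $\eta_\infty$ is a nonnegative extremal of \eqref{JL} with barycenter zero. Therefore $\eta_\infty=1$.
\end{proof}

Set $w=\eta-1$ and $\e=\delta+\cD(\eta)$. By \eqref{L2},
\begin{equation}\label{Small}
\int H(1+\eta^2)\,d\nu=\delta^2\int\frac{1+\eta^2}H=o(\e).
\end{equation}

\begin{lemma}\label{Energy}
Both $\cH(\eta)$ and $Q(u)-\cY$ lie between $\e/C$ and $C\e$. Moreover $w/\sqrt\e$ converges weakly in $S^{1,2}$ to a function $w_\infty$ orthogonal to $1,x_0,\dots,x_3$.
\end{lemma}

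\begin{proof}
The function $D^2\eta^4-1=4w+O(|h|+w^2+w^4)$ is $\nu$-orthogonal to $1$ and to the components of $\gamma$. By \eqref{Small}, the integrals of $w$ against these five functions are $o(\sqrt\e+\N w_{S^{1,2}})$. The Poincar\'e inequality then gives $\N w_{S^{1,2}}\le C\sqrt\e$, and the statement about $w_\infty$ follows.

Since $k=(1+r^2)x_3^2-\delta x_0^2$, formulas \eqref{H1} and \eqref{Small} give $\cH(\eta)=\cK+o(\e)$, where
$$\cK=\delta\int\frac1H\Big(4|\bar Z\eta-pr\bar yh\eta|^2+2p^2r^2(1+r^2)x_3^2\eta^2\Big).$$
By \eqref{Pointwise} and \eqref{L2}, $\cK\le C\cD(\eta)+C\delta\int\eta^2\le C\e$.

For the reverse bound, note that uniformly in $r\in[\frac12,1]$
$$\int f^2\le C\int|\bar Zf-pr\bar yhf|^2+x_3^2f^2\qquad\text{for real }f .$$
Otherwise \eqref{Elliptic} and the compact embedding in $L^2$ would produce $f\neq0$ with $x_3f=0$. As $H\le4$, it follows that $\delta\int\eta^2\le C\cK$. The triangle inequality then gives $\cD(\eta)\le C\cK$, and \eqref{L2} gives $\delta\bar\eta^2\le C\cK$. Since $\bar\eta\to1$, we get $\e\le C\cK$.

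It remains to estimate $Q$. We have
$$S=D+O(H),\qquad 1-\int D\eta^2d\nu=\tfrac12\int(D\eta^2-1)^2d\nu,$$
and $D\eta^2-1=2w+O(|h|+w^2)$. So \eqref{Quotient} and \eqref{Small} give
$$Q(u)/\cY-1=\cK-2\e\int w_\infty^2d\nu+o(\e).$$
On a compact subset of $\Sigma$, the term $pr\bar yh\eta$ has squared norm $O(\delta^3)$ in the integral defining $\cK$. By weak lower semicontinuity and \eqref{Gap},
$$\liminf\cK/\e\ge\cD_0(w_\infty)\ge4\int w_\infty^2d\nu .$$
Hence $\frac12\cK-o(\e)\le Q(u)/\cY-1\le\cK+o(\e)$.
\end{proof}

\begin{lemma}\label{Pohozaev}
We have $\liminf G(u)/\e>0$.
\end{lemma}

\begin{proof}
Suppose that $G(u)=o(\e)$. Pair $Lu-\rho u^3$ with $(v\phi)\circ\Phi$ and polarize Proposition \ref{Identity}. This gives
\begin{equation}\label{Weak}
\cH(\eta,\phi)+\int\Big(S\eta-\frac{Q(u)}\cY D^2\eta^3\Big)\phi\,d\nu=o(\e)\N\phi_{L^4(\nu)} .
\end{equation}
By Lemma \ref{Energy}, the bracket equals $-2w+O(|h|+\e+w^2+|w|^3)$.

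First let $\phi\circ\gamma^{-1}$ be a fixed smooth function. The potential term of \eqref{H2} contributes at most
$$C\delta\int\frac\eta{|h|}\le C\sqrt\delta\,\Big(\delta\int\frac{\eta^2}H\Big)^{1/2}=o(\sqrt\e).$$
By \eqref{Pointwise} and \eqref{Small},
\begin{equation}\label{Replace}
|\cD(w,\phi)-\cD_0(w,\phi)|\le C\Big(\int H\,d\nu\Big)^{1/2}\N w_{S^{1,2}}=o(\e).
\end{equation}
Dividing \eqref{Weak} by $\sqrt\e$, we obtain $\cD_0(w_\infty,\phi)=2\int w_\infty\phi\,d\nu$. By \eqref{Gap}, $w_\infty=0$. Therefore
\begin{equation}\label{Vanishing}
\int w^2d\nu+\int(D\eta^2-1)^2d\nu=o(\e).
\end{equation}

Now let $\gamma_0=\Re\big((z-r)/h\big)$ and $\chi=1+\gamma_0$, so that $0\le\chi\le2\delta/|h|$. Take $\phi=\gamma_0\eta=\chi w+\chi-\eta$ in \eqref{Weak}. The quartic term vanishes because $u$ is balanced, so
\begin{equation}\label{Final}
\cH(\eta)=\cH(\eta,\chi w)+\cH(\eta,\chi)+\int S\gamma_0\eta^2d\nu+o(\e).
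\end{equation}
We show that each of the three terms on the right is $o(\e)$.

For the first term, take $\phi=\chi w$ in \eqref{Weak} and use \eqref{Small} and \eqref{Vanishing}.

For the third, write $2D\eta^2=D^2\eta^4+1-(D\eta^2-1)^2$. The balancing condition and \eqref{Vanishing} give $\int D\gamma_0\eta^2d\nu=o(\e)$. By \eqref{Small}, the same holds with $S$ in place of $D$.

In the second term, the potential part is $o(\e)$ by \eqref{Small}, since $\chi|e|\le C\delta$. The function $\gamma_0\circ\gamma^{-1}$ is linear, so \eqref{Replace} gives $\cH(\eta,\chi)=2\int w\gamma_0\,d\nu+o(\e)$. Now
$$2w=D\eta^2-D-w^2-(D-1)(2w+w^2).$$
We have just estimated the integral of $D\eta^2$ against $\gamma_0\,d\nu$. The last two summands contribute $o(\e)$ by \eqref{Small} and \eqref{Vanishing}. Finally, $\int D\gamma_0\,d\nu=O(\int H\,d\nu)=o(\e)$ by \eqref{Pointwise}, because $1$ and $\Re y^2$ are both $\nu$-orthogonal to $\gamma_0$.

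Thus \eqref{Final} gives $\cH(\eta)=o(\e)$, contradicting Lemma \ref{Energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AllS}]
There are $\e_0,C>0$ such that every $u\in\cP$ with $\N u_4=1$, $\N u_2\le\e_0$ and $Q(u)\le\cY+\e_0$ satisfies
\begin{equation}\label{Trap}
\begin{gathered}
0<Q(u)-\cY\le CG(u),\qquad\N u_2^4\le C(Q(u)-\cY),\\
(Q(u)-\cY)\max u^2\ge1/C .
\end{gathered}
\end{equation}
Indeed, otherwise there is a sequence satisfying \eqref{Sequence} along which \eqref{Trap} fails with constants tending to infinity. Along a subsequence, Lemmas \ref{Energy} and \ref{Pohozaev} give the first statement in \eqref{Trap}. By \eqref{L2}, $\N u_2^2\le C\sqrt\e$, which gives the second. On a fixed closed ball in $\Sigma$ we have $v^2\ge1/(C\delta)$ and $\max\eta\ge\frac12$, which gives the third. This is a contradiction.

Choose $\e_1\in(0,\e_0)$ with $C\e_1<\e_0^4$, and let
$$\cU_s=\{u\in\cP:\ \N u_2<\e_0\N u_4,\ \ Q(u)<\cY+\e_1\}.$$
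This set is open. By Proposition \ref{Identity} with $\eta=1$, it contains $v\circ\Phi$ for $r$ close to $1$.

Consider a flow starting in $\cU_s$. By scaling we may assume $\N u_4=1$. Since $Q$ decreases, \eqref{Trap} prevents $\N u_2$ from reaching $\e_0$, so the flow stays in $\cU_s$. By \eqref{Dissipation} and \eqref{Trap},
$$\frac d{dt}(Q-\cY)\le-\frac{2}{3C^2}(Q-\cY)^2 .$$
Hence $0<Q-\cY\le C'/t$. By \eqref{Trap}, $\max u\ge\sqrt t/C'$ and $\N u_2\to0$. So Lemma \ref{Compactness} applies along every sequence of times tending to infinity. It shows that, up to a rotation and a bounded factor, $u(t)$ differs from the bubble $v\circ\Phi$ of level $r(t)\to1$ by a term tending to zero in $S^{1,2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{OpenDense}]
Since $\kappa<2/5$, we have $Q(1)=1<\sqrt2\,\cY$. Also $\inf Q\ge\cY$. Otherwise there would be a minimizer, nonconstant because $\cY<1$, contrary to Proposition \ref{Unstable}.

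Take a flow that blows up, with $\N u_4=1$ and $Q(u_0)<\sqrt2\,\cY$. In \eqref{Struwe} we have $N\ge1$, since the proof of Lemma \ref{Dichotomy} excludes subsequences that converge in $L^4$. We also have $\cY^2/\rho_\infty^2>\frac12$. If $u_\infty\neq0$, then $\rho_\infty\N{u_\infty}_4^2=Q(u_\infty)\ge\cY$, so $\int u_\infty^4>\frac12$, which is impossible. Thus $u_\infty=0$, $N=1$ and $\rho_\infty=\cY$, and the flow enters $\cU_s$. Density now follows from Theorem \ref{Generic}.

For openness, suppose that the rescaled flow of $u_0$ lies in $\cU_s$ at time $T$. By Lemma \ref{Continuity} and the identity
$$E(U)=\int U^4-\frac34\frac d{dt}\int U^4,$$
the quantity $\int_T^{T+1}E(U)\,dt$ depends continuously on $u_0$. So do the $L^2$ and $L^4$ norms of $U$ on $[T,T+1]$. Since $Q$ is nonincreasing, all nearby flows lie in $\cU_s$ at time $T+1$.
\end{proof}

\end{document}
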